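\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\CM}{\mathcal M}
\newcommand{\CV}{\mathcal V}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\Q}{\mathrm Q}
\newcommand{\dQ}{\mathbf Q}
\newcommand{\HH}{\mathrm H}
\newcommand{\dd}{\mathrm d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hilb}{Hilb}
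\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\cub}{cub}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Spec}{Spec}

\title{Uniqueness of d-critical structures on Quot schemes of points of a 3-fold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify all d-critical structures on the stack of $0$-dimensional sheaves on a smooth quasiprojective $3$-fold $X$. For $X=\A^3$ they are the nonzero multiples of the trace potential, and for $X$ projective they correspond to volume forms. We prove that a singular Quot scheme of points $\Quot_X(F,n)$, with $F$ locally free, is d-critical if and only if $K_X$ is trivial. In every rank and length we classify the d-critical structures on it which come from the stack, or locally from a closed $2$-form on the derived critical locus. When the rank exceeds the length there are no others. This strengthens the comparison theorem of Ricolfi and Savvas to a uniqueness theorem.
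\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Joyce \cite{Joyce} attaches to a scheme or Artin stack $Z$ a sheaf $\CS^0_Z$. A \emph{d-critical structure} is a section of this sheaf which is locally represented by a function with critical locus $Z$. It is the input of cohomological and motivic Donaldson--Thomas theory, and is usually obtained by truncating a $-1$-shifted symplectic form \cite{BBJ}.

The Quot scheme $\Q_{r,n}=\Quot_{\A^3}(\OO^{\oplus r},n)$ is the critical locus of the function $f_{r,n}=\Tr A_1[A_2,A_3]$ on the noncommutative Quot scheme \cite{BR}. This gives a d-critical structure $s^{\crit}_{r,n}$. The main theorem of Ricolfi--Savvas \cite[Theorem A]{RS} identifies it with the pullback of the d-critical structure which derived geometry puts on the stack $\CM_n$ of length $n$ sheaves. They also prove that it is an analytic local model for Quot schemes of projective Calabi--Yau $3$-folds \cite[Theorem B]{RS}. Katz--Shi glued the trace potentials on some local toric $3$-folds \cite{KS1}, and recovered the potential from the shifted symplectic form itself \cite{KS2}.

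\subsection{Motivation}
These results compare two given sections of $\CS^0$. We ask instead how many d-critical structures there are. For $n\geq2$ it turns out that the classical stack $\CM_n$ has only one, up to a scalar. Thus the identity of \cite{RS} is forced, up to the normalisation of the volume form, and any other construction must give the same answer. On a projective Calabi--Yau $3$-fold we likewise characterise the derived d-critical structure on the moduli of points in underived terms. The lack of such a description is the problem of Behrend discussed in \cite[\S1.2]{RS}.

\subsection{Main results}

\subsubsection{The local case}

\begin{thm}\label{thmA}
Let $r\geq1$ and $n\geq0$, and let $\sigma$ be a d-critical structure on $\Q_{r,n}$. Then $\sigma\in\C^\times\cdot s^{\crit}_{r,n}$ in each of the following cases:
\begin{enumerate}
\item $\sigma$ is the pullback of a section of $\CS^0_{\CM_n}$;
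\item $\sigma$ is the truncation of a $-1$-shifted closed $2$-form on $\mathbb R\!\crit(f_{r,n})$, for instance of any $-1$-shifted symplectic form;
\item $r>n$.
\end{enumerate}
\end{thm}

\subsubsection{The global case}
Let $X$ be a smooth connected quasiprojective $3$-fold, and let $\CM_X(n)$ be its stack of length $n$ sheaves. For $1\le j\leq n$ consider the finite map
\[
\nu_j\colon\Delta_j=X\times\Sym^{n-j}X\to\Sym^nX,\qquad (x,z)\mapsto jx+z,
\]
and let $K_j$ be the pullback of $K_X$ to $\Delta_j$.

\begin{thm}\label{thmB}
For $n\geq2$ there is a canonical isomorphism
\[
s\colon\HH^0(\Delta_2,K_2)\xrightarrow{\ \sim\ }\HH^0\bigl(\CS^0_{\CM_X(n)}\bigr),
\]
and $s(\rho)$ is a d-critical structure if and only if $\rho$ vanishes nowhere.
\end{thm}

If $X$ is projective, the left hand side is $\HH^0(X,K_X)$. The section $s(\rho)$ is given on algebraic \'etale charts by the trace formula \eqref{eq:trace}.

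Let $F$ be locally free of rank $r\geq1$ on $X$, let $\Q=\Quot_X(F,n)$, and let $q\colon\Q\to\CM_X(n)$ be the forgetful map, which is smooth. Put
\[
m=4\ \text{ if } r=1,\qquad m=2\ \text{ if } r\geq2.
\]
For $n<m$ the scheme $\Q$ is smooth, so $\CS^0_\Q=0$. We call a section of $\CS^0_\Q$ \emph{tautological} if it is a pullback along $q$. We say that it is \emph{of derived origin} if, \'etale locally over $\Sym^nX$, it is the truncation of a closed $2$-form on $\mathbb R\!\crit(f_{r,n})$; see Definition \ref{def:derived}.

\begin{thm}\label{thmC}
For $n\geq m$ there is a canonical linear map $\res\colon\HH^0(\CS^0_\Q)\to\HH^0(\Delta_m,K_m)$ with the following properties.
\begin{enumerate}
\item It maps the space of tautological sections isomorphically onto $\HH^0(\Delta_m,K_m)$. A tautological section is a d-critical structure if and only if its residue vanishes nowhere.
\item The residue of any d-critical structure vanishes nowhere. In particular, $\Q$ admits a d-critical structure if and only if $K_X\cong\OO_X$.
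\item If $r>n$ or $n=m$, every section of $\CS^0_\Q$ is tautological.
\item Every section of derived origin is tautological.
\end{enumerate}
\end{thm}

Theorem \ref{thmA} follows, because the units on $\A^3\times\Sym^{n-m}\A^3$ are constant.

\subsubsection{The Hilbert scheme}
For $X$ projective, let $\mathbf I_n(X)$ be the derived moduli scheme of ideal sheaves of $n$ points with trivialised determinant. Its truncation is $\Hilb^nX$.

\begin{thm}\label{thmD}
Let $X$ be projective and $n\geq4$. Every $-1$-shifted symplectic form on $\mathbf I_n(X)$ truncates to $q^*s(\zeta)$ for a unique volume form $\zeta$ on $X$.
\end{thm}

One question is left open. For $r\leq n$ and $n>m$ we do not know whether $\Q$ has a d-critical structure which is not tautological. Such a structure would not be of derived origin. By \S\ref{sec:res}, it would agree with a unique tautological one over the cycles whose multiplicities refine the partition $(m,1^{n-m})$.

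Theorem \ref{thmB} is reduced by invariant theory to a divisibility property of differential polynomials. An odd version of this property handles the Hilbert scheme. Theorem \ref{thmC}(4) rests on a vanishing theorem for polyvector fields on the noncommutative Quot scheme, which goes one degree beyond the Akizuki--Nakano range (Theorem \ref{thm:vanishing}).

\medskip\noindent\textbf{Conventions.}
\emph{We work over $\C$, and all d-critical structures are algebraic. We write $\Gamma^n$ for symmetric tensors. The three coordinates of $\A^3$ are indexed modulo $3$.}

\section{Background material}

\subsection{The sheaf $\CS^0$ and cubic terms}
Let $Z$ be cut out of a smooth scheme by an ideal $I$. The sections of $\CS^0_Z$ are the classes $g+I^2$ with $\dd g\in I\cdot\Omega$ and $g|_{Z_{\mathrm{red}}}=0$. The subsheaf
\[
\CT_Z=\ker\bigl(I/I^2\to\Omega|_Z\bigr)=h^{-1}(\mathbb L_Z)
\]
is coherent and commutes with smooth pullback, and $\CS^0_Z/\CT_Z$ embeds in the nilradical of $\OO_Z$ \cite[Theorem 2.1]{Joyce}. Being a d-critical structure is an open condition, which is local in the smooth topology \cite[Proposition 2.8]{Joyce}.

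Let $y\in Z$ be a closed point, and embed $Z$ near $y$ in a smooth scheme of dimension $\dim T_yZ$. Then $I\subset\fm_y^2$. A representative of a section $\sigma$ therefore lies in $\fm_y^3$ and is well defined modulo $\fm_y^4$. This gives the \emph{cubic term}
\[
\cub_y(\sigma)\in\Sym^3T_y^\vee Z.
\]
Morphisms lift to the formal ambient spaces, so the cubic term is independent of the embedding and commutes with pullback. For a section on $\CM_X(n)$ we get a cubic form $\cub_E(\sigma)$ on $\Ext^1(E,E)$ from any smooth chart with this tangent space. Two charts give the same form, as one sees on their fibre product.

\begin{lemma}\label{lem:crit}
Let $Z$ be an affine cone defined by a vector space $I_2$ of quadrics. A section $\sigma$ is a d-critical structure near the vertex if and only if the partial derivatives of $\cub_0(\sigma)$ span $I_2$.
\end{lemma}

\begin{proof}
The embedding is minimal. By \cite[Proposition 2.7]{Joyce}, $\sigma$ is d-critical near $0$ if and only if the partial derivatives of any representative generate $I$ there. Now apply Nakayama's lemma to $I/\fm_0I=I_2$.
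\end{proof}

The next lemma is a classical fact about symbolic squares.

\begin{lemma}\label{lem:cone}
Let $Z$ be the critical locus of the determinant of $3\times3$ matrices, or of the Pfaffian of skew $6\times6$ matrices. Then $\CS^0_Z=\CT_Z$ is a skyscraper of length one at the vertex, spanned by the determinant or the Pfaffian.
\end{lemma}

\begin{proof}
The scheme $Z$ is the reduced cone over $\PP^2\times\PP^2$ or $\mathrm{Gr}(2,6)$. Hence $\CS^0_Z=\CT_Z=I^{(2)}/I^2$, where $I^{(2)}$ consists of the polynomials vanishing to order two along $Z$. The polynomial ring is multiplicity free under $\GL_3\times\GL_3$ or $\GL_6$. Its highest weight vectors are the monomials $\delta_1^a\delta_2^b\delta_3^c$ in the leading principal minors or Pfaffians, and such a monomial has order $b+2c$ along $Z$. Thus $I^{(2)}=I^2+(\delta_3)$. The identity $\operatorname{adj}(\operatorname{adj}M)=\det(M)M$ and its Pfaffian analogue give $\fm_0\delta_3\subset I^2$, while $\delta_3\notin I^2$ for degree reasons.
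\end{proof}

\subsection{Commuting matrices}\label{sec:matrices}
Put $P=\C[x_1,x_2,x_3]$ and $B=\Sym^n\A^3$. The algebra $\OO(B)=\Gamma^nP$ is generated by the power sums $\sum_ia(p_i)$, $a\in P$. Let $V=\C^n$, $G=\GL(V)$, $\fg=\End V$ and $Y=\fg^3$, with universal matrices $A_k$. Write
\[
C_k=[A_{k+1},A_{k+2}],\qquad f_n=\Tr A_1C_1,\qquad \dd f_n=\sum_k\Tr(C_k\,\dd A_k).
\]
Let $I$ be the ideal generated by the entries of the $C_k$, and $U\subset Y$ its zero scheme. Then $\CM_n=[U/G]$. We use two known results.
\begin{itemize}
\item The algebra $\OO(Y)^G$ is generated by traces of words in the $A_k$, and the equivariant polynomial maps $Y\to\End V$ are spanned over it by words \cite{Procesi}.
\item Restriction to diagonal matrices is an isomorphism $\OO(U)^G\cong\OO(B)$ \cite{Domokos,Vaccarino}.
\end{itemize}

Let $W=Y\oplus V^r$, and let $W^{\mathrm{st}}$ be the open subset on which the vectors $v_1,\dots,v_r$ generate $V$ under the $A_k$. The noncommutative Quot scheme $N=W^{\mathrm{st}}/G$ is smooth. The function $f_n$ induces $f=f_{r,n}$ on $N$, and $\Q_{r,n}=\crit(f)$. Let $\CV$ be the bundle on $N$ associated with $V$, and put $L=\det\CV$. Then $K_N=L^{-r}$. The universal quotient gives a map
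\begin{equation}\label{eq:det}
\delta\colon\Lambda^n(P^{\oplus r})\to\HH^0(\Q_{r,n},L)
\end{equation}
whose image generates $L$. It is $\OO(B)$-linear: the power sum of $a$ acts on the source as the derivation induced by multiplication by $a$, and on the target as $\Tr a(A)$.

\subsection{Charts}\label{sec:charts}
Given a cycle in $\Sym^nX$, choose an affine open $X_0\subset X$ containing its support, a trivialisation of $F|_{X_0}$, and an \'etale map $\pi\colon X_0\to\A^3$ which is injective on the support. The cycles in $X_0$ on whose support $\pi$ is injective form an open set. We call an affine open subset $B'$ of it a \emph{chart}.

The map $B'\to B$ is \'etale. Pushforward along $\pi$ identifies the restrictions of $\CM_X(n)$, $\Q$ and $\Delta_j$ over $B'$ with the base changes of the same spaces for $(\A^3,\OO^{\oplus r})$. Indeed, $\pi$ identifies the formal neighbourhoods of the supports. So the comparison maps are \'etale, and are equivalences on $\C$-points.

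\section{The d-critical structures on $\CM_X(n)$}

\subsection{Differential polynomials}\label{sec:diff}
We regard an element of $P\otimes\OO(B)$ as a polynomial $\varphi(x;p_1,\dots,p_n)$, symmetric in the $p_i$, and write $\partial_k=\partial/\partial x_k$. Let $J_j$ be the ideal of polynomials vanishing for $p_1=\dots=p_j=x$. The quotient by $J_j$ is $\OO(\Delta_j)$.

Use the coordinates $u_i=p_i-x$ and the barycentre $b=\frac1n\sum p_i$. Let $R=\C\oplus\fm$ be the polynomial ring of one point $u\in\A^3$, where $\fm$ is the ideal of the origin. Then
\begin{equation}\label{eq:coords}
P\otimes\OO(B)=\C[b]\otimes\Gamma^nR,\qquad J_j=\C[b]\otimes\fa_j,\qquad\partial_k=-1\otimes D_k.
\end{equation}
Here $D_k=\sum_i\partial/\partial u_{i,k}$, and $\fa_j$ is spanned by the coefficients of $t^0,\dots,t^{j-1}$ in $(t+h)^{\otimes n}$, for $h\in\fm$.

Let $\mathcal D$ be the free supercommutative algebra on even variables $g_\alpha$ and odd variables $\psi_\alpha$, with $\alpha\in\mathbb N^3$. We also write $D_k$ for the even derivation of $\mathcal D$ which adds the unit vector $e_k$ to the index of a variable.

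\begin{lemma}\label{lem:div}
Let $\Phi\in\mathcal D$ have no constant term, and let $j\geq1$. If $g_0^j$ divides $D_k\Phi$ for $k=1,2,3$, then $g_0^{j+1}$ divides $\Phi$.
\end{lemma}

\begin{proof}
Write $\Phi=\sum g_0^i\Phi_i$ with $\Phi_i$ free of $g_0$. The hypothesis says that
\[
D_k\Phi_i+(i+1)g_{e_k}\Phi_{i+1}=0\qquad(0\le i<j),
\]
so it suffices to prove $\Phi_0=0$. The case $i=0$ gives $g_{e_2}D_1\Phi_0=g_{e_1}D_2\Phi_0$.

Order $\mathbb N^3$ by degree and then lexicographically, with $e_1>e_2>e_3$. If $\Phi_0\neq0$, let $y_\alpha$ be a variable of largest index occurring in it, where $y$ is $g$ or $\psi$. The variable $y_{\alpha+e_1}$ occurs on the left of the last equation, with coefficient $g_{e_2}\,\partial\Phi_0/\partial y_\alpha\neq0$. It does not occur in $D_2\Phi_0$, and it is not $g_{e_1}$ because $y_\alpha\neq g_0$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:div}
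We have $\fa_2\subset\sum_kD_k\fa_1$ in $\Gamma^nR$ for $n\geq2$, and $\fa_4\cdot\Lambda^nR\subset\sum_kD_k(\Lambda^n\fm)$ in $\Lambda^nR$ for $n\geq4$.
\end{prop}

\begin{proof}
All these spaces are graded with finite-dimensional pieces, so we compare annihilators. The graded dual of $\Gamma^nR$ is the degree $n$ part of $\C[g_\alpha]$: the value of $\Phi$ on $g^{\otimes n}$ is obtained by setting $g_\alpha=\partial^\alpha g(0)$. The transpose of $D_k$ is $D_k$, and the annihilator of $\fa_j$ consists of the multiples of $g_0^j$. The first inclusion is thus Lemma \ref{lem:div} for $j=1$.

Similarly, the graded dual of $\Lambda^nR$ is the degree $n$ part of the exterior algebra on the $\psi_\alpha$. The annihilator of $\Lambda^n\fm$ consists of the multiples of $\psi_0$. By the Leibniz rule, the transpose of the product
\[
g^{\otimes n}\cdot(a_1\wedge\dots\wedge a_n)=ga_1\wedge\dots\wedge ga_n
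\]
is the algebra map $\mu\colon\psi_\alpha\mapsto D^\alpha(g_0\psi_0)$, which commutes with the $D_k$. So we must prove that if $D_k\Phi=\psi_0\Phi_k$ for all $k$, with $\Phi_k$ free of $\psi_0$, then $g_0^4$ divides $\mu(\Phi)$.

Put $\theta_k=\psi_{e_k}$. Setting $\psi_0=0$ in $D_lD_k\Phi=D_kD_l\Phi$ gives $\theta_l\Phi_k=\theta_k\Phi_l$. Expand $\Phi_k$ in $\theta_1,\theta_2,\theta_3$. The term of degree $0$ vanishes by these equations. For the linear term $\sum_l\theta_l\beta_{kl}$, they give $\beta_{kl}=0$ and $\beta_{kk}=-\beta_{ll}$ whenever $k\neq l$. As there are three indices, the linear term vanishes too.

Hence $D_k\Phi$ lies in the ideal generated by the products $\psi_0\theta_i\theta_j$. Since
\[
\mu(\psi_0\theta_i\theta_j)=g_0\psi_0(g_0\theta_i+g_{e_i}\psi_0)(g_0\theta_j+g_{e_j}\psi_0)=g_0^3\psi_0\theta_i\theta_j,
\]
each $D_k\mu(\Phi)$ is divisible by $g_0^3$. Apply Lemma \ref{lem:div} with $j=3$.
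\end{proof}

\subsection{Trace potentials}
For $a_1,a_2,a_3\in P\otimes\OO(B)$, the class of $\sum_k\Tr(a_k(A)C_k)$ in $(I/I^2)^G$ is well defined, since reordering a monomial changes $a_k(A)$ by a matrix with entries in $I$.

\begin{prop}\label{prop:trace}
We have $(I/I^2)^G=\HH^0(\CT_U)^G$. The formula
\begin{equation}\label{eq:trace}
s\Bigl(\sum_k\partial_ka_k\Bigr)=\sum_k\Tr\bigl(a_k(A)C_k\bigr)+I^2
\end{equation}
defines an $\OO(B)$-linear surjection $s\colon P\otimes\OO(B)\to\HH^0(\CT_U)^G$ with $s(1)=f_n+I^2$ and $s(J_2)=0$.
\end{prop}

\begin{proof}
The entries of the $C_k$ give an equivariant surjection $\OO(Y)\otimes\fg^3\to I/I^2$. Taking invariants and using \cite{Procesi}, we find that the right hand sides of \eqref{eq:trace} exhaust $(I/I^2)^G$. They lie in $\CT_U$, because on $U$ we have
\[
\dd\Tr(a(A)C_k)=\Tr\bigl([A_{k+2},a(A)]\,\dd A_{k+1}+[a(A),A_{k+1}]\,\dd A_{k+2}\bigr)=0.
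\]

Every polynomial is a divergence, and a polynomial vector field with zero divergence is a curl. So $s$ is well defined if the right hand side vanishes on curls. By cyclic symmetry and $\OO(B)$-linearity it suffices to treat $(\partial_2w,-\partial_1w,0)$ for a monomial $w$. Lift $w$ to a word and expand the commutator by the Leibniz rule:
\[
0=\Tr[w(A),A_3]\equiv\Tr\bigl((\partial_1w)(A)[A_1,A_3]+(\partial_2w)(A)[A_2,A_3]\bigr)\pmod{I^2}.
\]
This is the required identity. The field $(x_1,0,0)$ gives $s(1)=f_n+I^2$.

For $h\in\fm$, the polynomial $a=\prod_ih(p_i-x)$ equals $\det h(A-x)$ in $\OO(U)[x]$. The columns of $h(A-x)$ lie in the kernel of the surjection $V\otimes\OO(U)[x]\to V\otimes\OO(U)$ given by $x_k\mapsto A_k$. Hence $a(A)=0$ by Cramer's rule. These polynomials span $J_1$ over $\C[b]$, so $s(\partial_kJ_1)=0$. Proposition \ref{prop:div} and \eqref{eq:coords} give $s(J_2)=0$.
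\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
Let $B'$ be a chart and $U'=U\times_BB'$. The ring $\OO(U')^G=\OO(B')$ is reduced, so an invariant section of $\CS^0_{U'}$ lies in $\CT_{U'}$. Therefore
\[
\HH^0(\CS^0_{U'})^G=\HH^0(\CT_U)^G\otimes_{\OO(B)}\OO(B'),
\]
and Proposition \ref{prop:trace} gives a surjection $s\colon\OO(\nu_2^{-1}B')\to\HH^0(\CS^0_{U'})^G$.

Let $E=\bigoplus\OO_{p_i}^{\oplus n_i}$, with distinct $p_i$, have cycle $z\in B'$. There are no Ext groups between sheaves with disjoint supports. So direct sum makes the product of the commuting schemes of sizes $n_i$ a smooth chart at $E$, with tangent space $\Ext^1(E,E)=\bigoplus T_{p_i}X\otimes\mathfrak{gl}_{n_i}$. Expand \eqref{eq:trace} about the scalar matrices in each block. Since $\Tr C_k=0$, and $\Tr A_lC_k=0$ for $l\neq k$, we obtain
\begin{equation}\label{eq:cubic}
\cub_E(s(\varphi))=\sum_{i:\,n_i\geq2}\varphi(p_i;z)\,f_{n_i}.
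\end{equation}
The cubics $f_{n_i}$ in this sum are nonzero, and $\Delta_2$ is reduced. Hence $s$ is also injective, and a section is determined by its cubic terms.

The form $\Tr A_1[A_2,A_3]$ is alternating. For $a\geq 2$ it therefore defines a canonical inclusion $\Lambda^3T_p^\vee X\subset\Sym^3(T_pX\otimes\mathfrak{gl}_a)^\vee$. Put $\rho=\varphi\cdot\pi^*(\dd x_1\wedge\dd x_2\wedge\dd x_3)$ and $s(\rho)=s(\varphi)$. Formula \eqref{eq:cubic} says that the cubic terms of $s(\rho)$ are the values of $\rho$, a description which does not involve the chart. The isomorphisms thus glue to an $\OO$-linear isomorphism from $\nu_{2*}K_2$ onto the direct image of $\CS^0_{\CM_X(n)}$, which is also that of $\CT_{\CM_X(n)}$.

By Lemma \ref{lem:crit}, $s(\rho)$ is d-critical near $E$ if and only if all coefficients in \eqref{eq:cubic} are nonzero. Every point of $\CM_X(n)$ specialises to such an $E$, and every closed point of $\Delta_2$ occurs in \eqref{eq:cubic} for some $E$. This proves the theorem. \qed

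\section{The d-critical structures on $\Quot_X(F,n)$}

Here we prove parts (1)--(3) of Theorem \ref{thmC}. Assume $n\geq m$, and let $h\colon\Q\to\Sym^nX$ be the support map.

\subsection{Tautological sections}
Restriction along $\Delta_m\to\Delta_2$, $(x,z)\mapsto(x,(m-2)x+z)$, gives a surjection $\nu_{2*}K_2\to\nu_{m*}K_m$.

\begin{prop}\label{prop:factor}
The map $q^*\circ s\colon\nu_{2*}K_2\to h_*\CT_\Q$ factors through a map $\bar s\colon\nu_{m*}K_m\to h_*\CT_\Q$.
\end{prop}

\begin{proof}
Only $r=1$ needs a proof. Using charts, we must show that $q^*s(J_4)=0$ on $\Hilb^n\A^3$. For $\eta=\sum a_i\otimes\gamma_i\in P\otimes\Lambda^nP$, define sections of $\CT_\Q\otimes L$ and of $\End\CV\otimes L$ by
\[
\hat s(\eta)=\sum_iq^*s(a_i)\otimes\delta(\gamma_i),\qquad\eta(A)=\sum_ia_i(A)\otimes\delta(\gamma_i).
\]
Both are $\OO(B)$-linear in $\eta$, and $\hat s(\partial_k\eta)=\Tr(\eta(A)C_k)$.

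View $\Lambda^nP$ as the alternating polynomials in the $p_i$. As in \eqref{eq:coords}, we have $P\otimes\Lambda^nP=\C[b]\otimes\Lambda^nR$. If $\eta=h_1\wedge\dots\wedge h_n\in\Lambda^n\fm$, then
\[
(1\otimes\delta)(\eta)=h_1(A-x)v_1\wedge\dots\wedge h_n(A-x)v_1.
\]
Each factor lies in the kernel of $\CV[x]\to\CV$, $x_k\mapsto A_k$. So $\eta(A)=0$ by Cramer's rule, and $\hat s$ kills $\C[b]\otimes\sum D_k(\Lambda^n\fm)$. For $\varphi\in J_4$ and $\gamma\in\Lambda^nP$, Proposition \ref{prop:div} now gives
\[
q^*s(\varphi)\otimes\delta(\gamma)=\hat s(\varphi\gamma)=0.
\]
The sections $\delta(\gamma)$ generate $L$, so $q^*s(\varphi)=0$.
\end{proof}

\begin{lemma}\label{lem:lift}
Every global section of $K_m$ lifts to a global section of $K_2$. A nowhere vanishing section has a nowhere vanishing lift.
\end{lemma}

\begin{proof}
The space $\HH^0(K_m)=\HH^0(K_X)\otimes\Gamma^{n-m}\OO(X)$ is spanned by $3$-forms times products of power sums. The power sum of $a\in\OO(X)$ lifts to $\sum a(p_i)-(m-2)a(x)$. This proves the first claim.

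A unit on a product of irreducible varieties is a product of units on the factors \cite{Rosenlicht}. Hence a nowhere vanishing section has the form $\zeta(x)\prod_iu(p_i)$, with $\zeta$ a volume form and $u\in\OO(X)^\times$. It lifts to $(u^{2-m}\zeta)(x)\prod_iu(p_i)$.
\end{proof}

Thus the tautological sections are exactly the $\bar s(\rho)$ with $\rho\in\HH^0(K_m)$. By Theorem \ref{thmB}, $\bar s(\rho)$ is d-critical if $\rho$ vanishes nowhere.

\subsection{The residue}\label{sec:res}
Let $S\subset\Sym^nX$ be the open set of cycles whose multiplicities refine $(m,1^{n-m})$. The set $\Delta^\circ=\nu_m^{-1}(S)$ consists of the pairs $(x,\sum p_i)$ with all points distinct. It is closed in $S$, and its complement in the normal variety $\Delta_m$ has codimension at least $3$.

We describe the singular locus $\Sigma$ of $\Q_S=h^{-1}(S)$. Suppose $r\geq2$. The scheme of commuting triples of $2\times2$ matrices is the product of $\A^3$ with the determinantal cone of Lemma \ref{lem:cone}, since the bracket of $\mathfrak{sl}_2$ is the cross product. So $\Sigma$ consists of the quotients isomorphic to $\OO_x^{\oplus2}\oplus\bigoplus\OO_{p_i}$. Suppose $r=1$. Then $\Hilb^4\A^3$ is singular exactly at the ideals $\fm_x^2$, near which it is the product of $\A^3$ with the Pfaffian cone \cite{Katz}, \cite[\S3.3]{DS}. So $\Sigma$ consists of the quotients $\OO/\fm_x^2\oplus\bigoplus\OO_{p_i}$.

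In both cases the projection $\varpi\colon\Sigma\to\Delta^\circ$ is smooth and projective with connected fibres. By Lemma \ref{lem:cone}, $\CS^0_{\Q_S}=\CT_{\Q_S}$ is a line bundle on $\Sigma$. Any d-critical structure generates it. Indeed, a section vanishing at a point of $\Sigma$ has zero cubic term there, which Lemma \ref{lem:crit} excludes.

By adjunction $\bar s$ gives a map of line bundles $\varpi^*K_m\to\CT_{\Q_S}$ on $\Sigma$. It is surjective, because a volume form defined near the support of a given cycle is sent to a d-critical structure. Hence it is an isomorphism, and we define
\[
\res\colon\HH^0(\CS^0_\Q)\to\HH^0(\CS^0_{\Q_S})=\HH^0(\Delta^\circ,K_m)=\HH^0(\Delta_m,K_m).
\]
The same definition applies over any open subset of $\Sym^nX$, and $\res\circ\bar s=\mathrm{id}$.

The residue of a d-critical structure has no zero on $\Delta^\circ$. Its zero locus is a divisor, so it has no zero at all. Restricting it to a slice $X\times\{z\}$ trivialises $K_X$. Together with the previous subsection this proves (1) and (2). If $n=m$, then $\Q_S=\Q$ and $\res$ is injective, which proves (3) in this case.

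\subsection{Large rank}
Let $r>n$. Over a chart, $\Q$ is the quotient by $G$ of an open subset $Z\subset U'\times V^r$. This subset contains $U'\times H$, where $H\subset V^r$ is the set of tuples spanning $V$. The complement of $H$ has codimension $r-n+1\geq2$.

Let $\mathcal F$ be $\OO_{U'}$ or $\CT_{U'}$. The associated points of its pullback to $U'\times V^r$ lie in $U'\times H$. Hence
\[
\HH^0(Z,\mathcal F)=\HH^0(U'\times H,\mathcal F)=\HH^0(U',\mathcal F)\otimes\OO(V^r).
\]
The centre of $G$ acts trivially on the first factor, so the invariants are $\HH^0(U',\mathcal F)^G$. The case $\mathcal F=\OO_{U'}$ shows that $\Q$ has no nonzero nilpotent function over the chart, so the sections of $\CS^0_\Q$ over it lie in $\CT_\Q$. The case $\mathcal F=\CT_{U'}$ shows that they lie in the image of $\bar s$. Any global section $\sigma$ therefore satisfies $\sigma=\bar s(\res\sigma)$ on every chart. This proves (3).

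\section{The d-critical structures coming from derived geometry}

We deduce Theorem \ref{thmC}(4) from the following result, whose proof occupies Section \ref{sec:vanishing}.

\begin{theorem}\label{thm:vanishing}
For $k\geq0$ we have $\HH^p(N,\Lambda^iT_N\otimes L^k)=0$ whenever $p\geq i$ and $p\geq1$.
\end{theorem}

\subsection{Truncation of closed forms}
Let $\mathbf Z$ be a derived scheme with truncation $Z$ of finite type. A $-1$-shifted closed $2$-form on $\mathbf Z$ is locally exact, and its exact structures differ by locally constant functions \cite[Propositions 5.6 and 5.7]{BBJ}. Requiring the underlying function to vanish on $Z_{\mathrm{red}}$ makes the choice unique. One obtains a canonical global class in
\[
\HH^0\bigl(\mathbf Z,\operatorname{fib}(\dd_{\mathrm{dR}}\colon\OO_{\mathbf Z}\to\mathbb L_{\mathbf Z})\bigr);
\]
see also \cite[\S3]{KPS}. On $Z$, the sheaf $h^0$ of this fibre is $\C_Z\oplus\CS^0_Z$ \cite[Remark 2.2]{Joyce}. Restriction thus gives a section of $\CS^0_Z$, the \emph{truncation} of the form. It commutes with pullback. For a symplectic form it is the d-critical structure of \cite[Theorem 6.6]{BBJ}.

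Let $B'$ be a chart. The scheme $B$ is closed in $\widetilde B=\Spec\OO(Y)^G$, and $B'\to B$ is the restriction of an \'etale map $\widetilde B'\to\widetilde B$ of affine schemes \cite[Tag 04D1]{Stacks}. Put
\[
N'=N\times_{\widetilde B}\widetilde B',\qquad\dQ'=\mathbb R\!\crit(f|_{N'}),\qquad\Q'=h^{-1}(B').
\]
Then $\dQ'$ is the derived scheme \'etale over $\mathbb R\!\crit(f_{r,n})$ with truncation $\Q'$. Its structure sheaf is the Koszul algebra $\CA=\bigoplus_i\Lambda^iT_{N'}[i]$.

\begin{definition}\label{def:derived}
A section of $\CS^0_\Q$ is \emph{of derived origin} if $\Sym^nX$ is covered by charts over each of which it is the truncation of a $-1$-shifted closed $2$-form on $\dQ'$.
\end{definition}

\subsection{Proof of Theorem \ref{thmC}(4)}
Let $\sigma$ be the truncation of a closed form on $\dQ'$. It suffices to show that $\sigma$ lies in the image of $\bar s$ over $B'$, since then $\sigma=\bar s(\res\sigma)$ there. We keep the letter $I$ for the ideal of $\Q'$ in $N'$. Theorem \ref{thm:vanishing}, flat base change and the hypercohomology spectral sequence give
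\begin{equation}\label{eq:surj}
\HH^0(N',L^k)\twoheadrightarrow\HH^0(\dQ',L^k)\quad(k=0,1),\qquad\HH^1(\dQ',\OO)=0.
\end{equation}

\smallskip\noindent\emph{Step 1: reduction to a vector field.}
Let $\mathcal B$ be the fibre of the relative de Rham differential $\CA\to\mathbb L_{\dQ'/N'}=\CA\otimes T_{N'}[1]$. There is an exact triangle
\[
\CA\otimes T_{N'}\to\mathcal B\to\CA,
\]
and $\OO_{N'}\to\CA$ lifts to $\mathcal B$. Restriction to $\Q'$ maps $\mathcal B$ to $\operatorname{fib}(\OO_{\Q'}\to I/I^2[1])=\OO_{N'}/I^2$. By functoriality, $\sigma\in\HH^0(\OO_{N'}/I^2)$ comes from $\HH^0(\mathcal B)$. So \eqref{eq:surj} gives
\[
\sigma=g+\theta_0(f)+I^2,
\]
where $g\in\OO(N')$, and $\theta_0\in\HH^0(\Q',T_{N'}|_{\Q'})$ is the restriction of a class $\theta\in\HH^0(\dQ',T_{N'})$.

The complement of $W^{\mathrm{st}}$ has codimension at least $2$, so $\OO(N)=\OO(W)^G=\OO(Y)^G$ and $g\in\OO(\widetilde B')$. The function $g$ vanishes at all points of $\Q'$, hence on the reduced scheme $B'$. Thus $g\in I^G\cdot\OO(\widetilde B')$, and $g+I^2$ is tautological by Proposition \ref{prop:trace}. Subtracting it, we may assume $\sigma=\theta_0(f)+I^2$. The condition $\dd\sigma=0$ then says that the Hessian of $f$ kills $\theta_0$, that is, $\theta_0$ is tangent to $\Q'$.

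\smallskip\noindent\emph{Step 2: the locus of distinct points.}
Let $\Q^\circ\subset\Q'$ be the open set of quotients supported at $n$ distinct points. It is the free quotient by $\mathfrak S_n$ of the complement of a subset of codimension $3$ in
\[
\Pi=(\A^3\times\PP^{r-1})^n\times_BB'.
\]
Hence $\OO(\Q^\circ)=\OO(B')$, and $\theta_0|_{\Q^\circ}$ extends to an invariant vector field on $\Pi$.

The vector fields on $\A^3\times\PP^{r-1}$ form the $P$-module $\mathfrak v=P^{\oplus3}\oplus(P\otimes\mathfrak{pgl}_r)$. The invariant fields on its $n$-th power form the space $\mathfrak v\otimes\Gamma^{n-1}P$. Since $P\otimes\OO(B)\to P\otimes\Gamma^{n-1}P$ is surjective, this space is generated over $\OO(B)$ by the diagonal fields coming from $\mathfrak v$.

The diagonal field attached to $(a_k)\in P^{\oplus3}$ and $(a_{ij})\in P\otimes\mathfrak{gl}_r$ extends to $N$: lift monomials to words and set
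\[
\dot A_k=a_k(A),\qquad\dot v_i=\sum_ja_{ij}(A)v_j.
\]
The derivative of $f$ along this extension is \eqref{eq:trace}, which is tautological. Subtracting an $\OO(\widetilde B')$-linear combination of such fields from $\theta$, we may assume that $\theta_0|_{\Q^\circ}=0$.

\smallskip\noindent\emph{Step 3: the field $\theta_0$ vanishes.}
The set $\Q^\circ$ need not be dense in $\Q'$, so this step needs an argument. Let $M\subset\HH^0(\Q',L)$ be the image of $\HH^0(N',L)$. By the first fundamental theorem of invariant theory, $\HH^0(N,L)$ is spanned over $\OO(Y)^G$ by determinants of $n$ vectors of the form $w(A)v_j$, with $w$ a word. So $M$ is the image of $\Lambda^n(P^{\oplus r})\otimes_{\OO(B)}\OO(B')$ under \eqref{eq:det}. This tensor product is the module of alternating sections of $\OO(1)^{\boxtimes n}$ on $\Pi$, and it injects into $\HH^0(\Q^\circ,L)$. Consequently \emph{an element of $M$ which vanishes on $\Q^\circ$ is zero}.

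Consider the sequence $0\to\OO\to\mathrm{At}(L)\to T_{N'}\to0$, whose middle term is the sheaf of differential operators of order at most one on $L$. By \eqref{eq:surj}, $\theta$ lifts to $\nabla\in\HH^0(\dQ',\mathrm{At}(L))$. Evaluation on a section $\gamma\in\HH^0(N',L)$ is an $\OO$-linear map $\mathrm{At}(L)\to L$, so we get $\nabla\gamma\in\HH^0(\dQ',L)$. By \eqref{eq:surj} again, its restriction to $\Q'$ lies in $M$.

On $\Q^\circ$ the symbol of $\nabla$ vanishes, so there $\nabla$ is multiplication by some $c\in\OO(B')$. Thus $\nabla\gamma-c\gamma\in M$ vanishes on $\Q^\circ$, and hence on $\Q'$. It follows that
\[
\theta_0(\gamma/\gamma')=(\gamma'\nabla\gamma-\gamma\nabla\gamma')/\gamma'^{\,2}=0\qquad\text{for all }\gamma,\gamma'\in\HH^0(N,L).
\]
These ratios generate the coordinate rings of an affine cover of $N$. Indeed, by Cramer's rule they include the entries of the $A_k$ and $v_j$ in any basis of vectors $w(A)v_j$. Since $N'\to N$ is \'etale, $\theta_0=0$, and so $\sigma=0$. \qed

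\section{Proof of Theorem \ref{thm:vanishing}}\label{sec:vanishing}

Put $d=\dim N=\dim W-\dim\fg$ and $l=r+k$. Since $\Lambda^iT_N\otimes L^k=\Omega_N^{d-i}\otimes L^l$, we must prove that
\begin{equation}\label{eq:goal}
\HH^p(N,\Omega^j_N\otimes L^l)=0\qquad\text{if }p+j\geq d\text{ and }(p,j)\neq(0,d).
\end{equation}
We first pass to the stack $[W/G]$ by Teleman's quantisation theorem. This theorem was applied to twisted forms in \cite{Teleman}, and to the rigidity of quiver moduli in \cite{BBFPR}. We then stratify $\fg$ by nilpotent orbits.

\subsection{The Cartan complex}
The Kempf--Ness strata of $W\setminus W^{\mathrm{st}}$ are indexed by the codimension $a\geq1$ of the submodule $V'\subset V$ generated by the $v_j$. Choose a complement $V''$, and let the cocharacter $\lambda$ have weight $0$ on $V'$ and weight $1$ on $V''$. Let $Z_a$ be the set of $\lambda$-fixed points at which the $v_j$ generate $V'$. Along $Z_a$, the normal bundle of the stratum is the cokernel of the injective bundle map
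\[
\Hom(V',V'')\to\Hom(V',V'')^3\oplus(V'')^r.
\]
It has weight $1$ and rank $c_a=ra+2a(n-a)$. The quantisation theorem \cite{Teleman}, \cite[Theorem 3.29]{HL} states that if an equivariant perfect complex has $\lambda$-weights $>-c_a$ on each $Z_a$, then its cohomology on $[W/G]$ equals its cohomology on $N$.

On $Z_a$ the complex $\mathbb L_{[W/G]}$ has weights $-1,0,1$, and its part of weight $-1$ is the conormal bundle. So its exterior powers have weights $\geq-c_a$. As $\chi=(\det V)^l$ has positive weight, the theorem applies to $\Lambda^j\mathbb L_{[W/G]}\otimes\chi$. Therefore $\HH^p(N,\Omega^j_N\otimes L^l)$ is the $p$-th cohomology of the complex with terms
\[
\bigl(\Sym^p\fg^\vee\otimes\Omega^{j-p}(W)\otimes\chi\bigr)^G,
\]
whose differential is contraction with the vector field of the universal element $\xi\in\fg$.

Assemble these complexes into $\CC=\OO_\fg\otimes\Omega^\bullet(W)\otimes\chi$. This is a bounded complex of free sheaves on $\fg$, with $\Omega^a$ in cohomological degree $-a$. It is $G$-equivariant and graded by the \emph{weight} $j$, for which $\fg^\vee$ and $\Omega^1(W)$ have weight one. Define the \emph{total degree} to be the cohomological degree plus twice the weight. Then $\HH^p(N,\Omega^j_N\otimes L^l)$ is the part of the cohomology of $\Gamma(\fg,\CC)^G$ of weight $j$ and total degree $p+j$.

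This cohomology vanishes in weights $j>d$. So homogeneous invariant polynomials on $\fg$ of positive degree act nilpotently on it, and it equals the cohomology with supports in the nilpotent cone. Stratify the cone by its finitely many orbits. Then \eqref{eq:goal} follows from the next statement.

\begin{prop}
Let $O$ be a nilpotent orbit. If $O\neq\{0\}$, the cohomology of $\mathrm R\Gamma_O(\CC)^G$ vanishes in total degrees $\geq d$. If $O=\{0\}$, it vanishes in total degrees $>d$ and has weight $d$ in total degree $d$.
\end{prop}

\subsection{Proof of the proposition}
Let $e\in O$, complete it to an $\mathfrak{sl}_2$-triple with semisimple element $H$, and put $\mathfrak n=\fg/[e,\fg]$. The pole order filtration on local cohomology is increasing and exhaustive. Its graded pieces contribute
\begin{equation}\label{eq:piece}
\mathrm R\Gamma\bigl(G_e,\ \det\mathfrak n\otimes\Sym^a\mathfrak n\otimes\CC|_e\bigr)[-\dim\mathfrak n],\qquad a\geq0.
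\end{equation}
Write $G_e=G_e^{\mathrm{red}}\ltimes U_e$ and $\mathfrak u=\operatorname{Lie}U_e$. Cohomology of $G_e$ is computed by the $G_e^{\mathrm{red}}$-invariants of the Chevalley--Eilenberg complex $\Lambda^\bullet\mathfrak u^\vee\otimes(-)$. The fibre $\CC|_e$ is the Koszul complex of the linear map $e\colon W\to W$. With $W^e=\ker e$, its cohomology is
\[
\OO(W^e)\otimes\Lambda^\bullet(W/eW)^\vee\otimes\chi.
\]

\smallskip\noindent\emph{Step 1: degrees.}
On $G$-invariants we may add the $H$-weight to the total degree without changing it. The resulting action of $\C^\times$ on $\fg$ fixes $e$; this is the usual Kazhdan grading. It therefore computes the total degree on \eqref{eq:piece}. Kernels of $e$ consist of highest weight vectors, and cokernels of lowest weight vectors. This gives the following degrees.
\begin{itemize}
\item An irreducible summand of $\fg$ of dimension $i+1$ contributes to $\mathfrak n$ a vector of degree $-2-i$. Hence $\det\mathfrak n[-\dim\mathfrak n]$ has degree $-\dim\fg$, and $\Sym^a\mathfrak n$ has degrees $\leq-2a$.
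\item An irreducible summand of $W$ of dimension $i+1$ contributes to $(W/eW)^\vee$ a form of degree $i+1$. Hence the top exterior power has degree $\dim W$, and the other powers have smaller degrees.
\item The same summand contributes to $\OO(W^e)$ a coordinate of degree $-i\leq0$.
\item A vector of $\mathfrak u$ has $H$-weight $i\geq1$, and the dual generator of $\Lambda^\bullet\mathfrak u^\vee$ has degree $1-i\leq0$.
\end{itemize}
The character $\chi$ has degree $0$. So all total degrees are at most $d$. For $e=0$, equality holds only on $\det\fg\otimes\Omega^{\dim W}(W)\otimes\chi$, which has weight $d$.

Now let $e\neq0$. The Chevalley--Eilenberg algebra $\mathcal E=\Lambda^\bullet\mathfrak u^\vee\otimes\OO(W^e)$ lies in degrees $\leq0$. It remains to show that
\begin{equation}\label{eq:top}
\bigl(\mathcal E^0/\dd\mathcal E^{-1}\otimes\psi\bigr)^{G_e^{\mathrm{red}}}=0,\qquad\text{where }\psi=\det\mathfrak n\otimes\det(W/eW)^\vee\otimes\chi.
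\end{equation}

\smallskip\noindent\emph{Step 2: the top degree.}
Write $V=\bigoplus_iM_i\otimes S_i$, with $S_i$ the irreducible $\mathfrak{sl}_2$-module of dimension $i$. Then $G_e^{\mathrm{red}}=\prod\GL(M_i)$. Its representation $\mathfrak n$ is self-dual, and $W/eW=\mathfrak n^3\oplus\bigoplus M_i^r$. Hence
\[
\psi=\bigotimes_i(\det M_i)^{li-r}.
\]
The exponent is $k\geq0$ for $i=1$, and is positive for $i\geq2$.

The algebra $\mathcal E^0$ is freely generated by even coordinates on $\bigoplus\End(M_i)^3\oplus M_1^r$ and odd coordinates on $\bigoplus\Hom(M_i,M_{i\pm1})$, the part of $\mathfrak u$ of weight one. The generators involving $M_1$ are the entries of
\[
\bar A_1,\bar A_2,\bar A_3\in\End M_1,\qquad\bar v_j\in M_1,\qquad c^+\in\Hom(M_1,M_2),\qquad c^-\in\Hom(M_2,M_1).
\]
For a word $w$, the map $w(A)v_j\colon W^e\to V^e=\bigoplus M_i$ is $G_e$-equivariant. The entries of its $M_2$-component lie in $\mathcal E^{-1}$, and its $M_1$-component is $w(\bar A)\bar v_j$. Since $\mathfrak u$ strictly raises $H$-weights, equivariance shows that the differential of the $M_2$-component is $\pm c^+w(\bar A)\bar v_j$. So the entries of $c^+w(\bar A)\bar v_j$ lie in $\dd\mathcal E^{-1}$, which is an ideal of $\mathcal E^0$.

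Let $\Phi\in\mathcal E^0\otimes\psi$ be invariant. Rescaling all the $M_i$ with $i\geq2$ shows that every monomial of $\Phi$ satisfies
\[
\deg_{c^+}-\deg_{c^-}=\sum_{i\geq2}(li-r)\dim M_i>0.
\]
Apply the first fundamental theorem for $\GL(M_1)$, which holds for odd variables by multilinearisation. Since $k\geq0$, it expresses $\Phi$ as a combination of products of the following factors, with coefficients in the remaining variables: traces of words in $\bar A$; entries of $c^+w(\bar A)c^-$ and of $c^+w(\bar A)\bar v_j$; and $k$ determinants formed from vectors $w(\bar A)\bar v_j$ and columns of $w(\bar A)c^-$.

Each product contains more $c^+$ than $c^-$, so it has an entry of some $c^+w(\bar A)\bar v_j$ as a factor. Hence $\Phi\in\dd\mathcal E^{-1}\otimes\psi$. As $G_e^{\mathrm{red}}$ is reductive, this proves \eqref{eq:top}, the proposition and Theorem \ref{thm:vanishing}. \qed

\section{The case of the Hilbert scheme}

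We prove Theorem \ref{thmD}. By Theorem \ref{thmC}, it suffices to show that the truncation of a closed form on $\mathbf I_n(X)$ is of derived origin. For each chart we construct a morphism $\dQ'\to\mathbf I_n(X)$ extending $\Q'\subset\Hilb^nX$, and pull the form back along it.

Here $r=1$, and $T_{N'}$ is the cokernel of the injective bundle map $\End\CV\to(\End\CV)^3\oplus\CV$. So $\CA$ is quasi-isomorphic to the free algebra over $\OO_{N'}$ on the entries of matrices $A_k^*$ and a covector $v^*$ in degree $-1$, and of a matrix $w$ in degree $-2$. The differential is
\[
\dd A_k^*=C_k,\qquad\dd v^*=0,\qquad\dd w=\sum_k[A_k,A_k^*]+v_1v^*.
\]
We use the familiar monad of the framed three-loop quiver. Let $\Lambda^\bullet$ be the exterior algebra on $\epsilon_1,\epsilon_2,\epsilon_3$. On $\A^3\times\dQ'$, place $\Lambda^i\otimes\CV$ in degree $i-2$ and set
\[
\Theta=\sum_k(A_k-x_k)\epsilon_k-\sum_kA_k^*\epsilon_{k+1}\epsilon_{k+2}-w\,\epsilon_1\epsilon_2\epsilon_3.
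\]
The formulas for $\dd$ give $\dd\Theta+\Theta^2=-v_1v^*\epsilon_1\epsilon_2\epsilon_3$. Add a summand $\OO$ in degree $0$, with the maps $v^*\colon\Lambda^0\otimes\CV\to\OO$ and $\pm v_1\colon\OO\to\Lambda^3\otimes\CV$. Choose the sign so that their composite cancels this term. We obtain a perfect complex $\mathcal K$.

On $\A^3\times\Q'$, the complex $\mathcal K$ is the fibre of the map from $\OO$ to the Koszul resolution of the universal quotient. So it is the universal ideal sheaf there. Moreover $\mathcal K$ has a finite filtration with quotients $\OO$ and $\Lambda^i\otimes\CV[2-i]$. Hence its determinant \cite{STV} is $L^{1-3+3-1}=\OO$.

Let $\mathcal Z\subset X_0\times\Q'$ be the universal subscheme. It maps isomorphically onto its image in $\A^3\times\Q'$, and is open and closed in the preimage of that image. Pull $\mathcal K$ back to $X_0\times\dQ'$ and delete the rest of the preimage. Away from $\mathcal Z$ the resulting complex is a line bundle, because this holds on the truncation. The trivialisation of the determinant identifies it there with $\OO$.

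Glue it to the structure sheaf of the complement of $\mathcal Z$ in $X\times\dQ'$. This gives a perfect complex on $X\times\dQ'$ with trivialised determinant, whose restriction to $X\times\Q'$ is the ideal sheaf of $\mathcal Z$. It defines the required morphism, and Theorem \ref{thmD} follows. \qed

\end{document}
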